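\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Negative curvature without infinitesimal Torelli]{Negative holomorphic sectional curvature on the base of a K\"ahler fibration without infinitesimal Torelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct K\"ahler metrics of negative holomorphic sectional curvature out of degenerate ones. We prove that the base of a relative K\"ahler fibration carries such a metric, with a uniform bound, whenever the period map has discrete fibers. The same holds for a Monge-Amp\`ere fibration which is not trivial over any disc. More generally, the existence of such a metric passes to every ramified covering, with an arbitrarily small loss in the bound. For any holomorphic map from a compact manifold to a negatively curved K\"ahler manifold, we reduce the existence problem to neighborhoods of the individual fibers. In particular, a Lefschetz fibration over a hyperbolic curve has such a metric if and only if its total space is Kobayashi hyperbolic. An example shows that our results do not extend to the bisectional curvature.
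\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

It is a long-standing problem to find negatively curved K\"ahler metrics on the base of a family of compact complex manifolds. For curves, the Weil-Petersson metric has negative holomorphic sectional curvature \cite{Ah}, with a uniform bound \cite{Wo}. For canonically polarized manifolds of higher dimension, Y.-T. Siu's curvature formula \cite{Siu} contains a term of the wrong sign. W.-K. To and S.-K. Yeung \cite{TY} compensated for this term and proved Kobayashi hyperbolicity, see also \cite{BPW, Deng}, but the resulting metrics are only Finsler.

Two general constructions give K\"ahler metrics. The first one is the Hodge metric $\omega_H$, whose holomorphic sectional curvature is uniformly negative by P. Griffiths and W. Schmid \cite{GS}, see also Z. Lu \cite{Lu}. It is a metric only where the period map is an immersion. The second one, due to X. Wan and X. Wang \cite{WW} after earlier work of D. Burns \cite{Bu}, is the generalized Weil-Petersson metric $\omega_{\mathcal{WP}}$ of a Monge-Amp\`ere fibration. It is a metric only where no Kodaira-Spencer tensor vanishes. Both conditions are infinitesimal and both are lost after a ramified base change. The first one already fails along the hyperelliptic locus in genus $g\geq 3$. If the period map merely has discrete fibers, then the base is still Kobayashi hyperbolic, and in the algebraic case it is of log general type \cite{BC}, but $\omega_H$ is degenerate.

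The same difficulty appears for general holomorphic maps. H. Grauert and H. Reckziegel \cite{GR}, M. Cowen \cite{Co} and C.-K. Cheung \cite{Ch} obtained negatively curved Hermitian metrics on total spaces of submersions; for the K\"ahler case see \cite{Wan}. In the presence of critical points, the constructions known to us are adapted to special geometries. G. Mostow and Y.-T. Siu \cite{MS} and F. Zheng \cite{Zh} treated branching along totally geodesic divisors of the ball. K. Broder and H. Gaussier \cite{BG} recently treated certain Lefschetz fibrations of genus three, where they found metrics that are Hermitian but not K\"ahler. On the other hand, J.-P. Demailly \cite[\S 8]{Dem} showed that a singular fiber can exclude all Hermitian metrics of negative holomorphic sectional curvature on a hyperbolic surface.

In this paper, we will remove the infinitesimal hypotheses. We write $H_\omega$ for the holomorphic sectional curvature of $\omega$, and we call $\omega$ \emph{negatively curved} if $H_\omega<0$. Our main result on fibrations is the following, in which the base is an arbitrary complex manifold.

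\begin{thm}\label{thm:base}
Let $p:(\X,\omega)\to\B$ be a relative K\"ahler fibration with fibers $X_t$ of dimension $n$.
\begin{itemize}
\item[(i)] If the period map has discrete fibers, then there is a K\"ahler metric $\omega_H+\ddb u$ on $\B$ whose holomorphic sectional curvature is bounded above by a negative constant.
\item[(ii)] If $\omega^{n+1}=0$ and the family is not holomorphically trivial over any non-constant disc in $\B$, then for each $\varepsilon>0$ there is a K\"ahler metric $\omega_{\mathcal{WP}}+\ddb u$ on $\B$ with holomorphic sectional curvature at most $-\frac 2n|X_t|^{-1}+\varepsilon$, where $|X_t|$ is the volume of a fiber.
\end{itemize}
\end{thm}

Part (i) holds for every polarized variation of Hodge structure, geometric or not. Both parts follow from a general statement, Theorem \ref{thm:general}, which also gives:

\begin{thm}\label{thm:finite}
Let $f:X\to Y$ be a holomorphic map of complex manifolds with discrete fibers, and let $\omega_Y$ be a K\"ahler metric with $H_{\omega_Y}\leq -c<0$. For each $\varepsilon>0$ there is a K\"ahler metric $\omega_X=f^*\omega_Y+\ddb u$ with $H_{\omega_X}\leq -c+\varepsilon$. If $f$ is proper and $\omega_Y$ is complete, then $\omega_X$ can be taken to be complete.
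\end{thm}

Nothing is assumed about the branch locus or the type of ramification. One may next ask what happens when fibers of positive dimension occur. They turn out to carry the whole obstruction.

\begin{thm}\label{thm:local}
Let $f:X\to Y$ be a holomorphic map from a compact complex manifold to a negatively curved K\"ahler manifold $(Y,\omega_Y)$. For a closed real $(1,1)$-form $\eta$ on $X$, the two conditions below are equivalent:
\begin{itemize}
\item[1)] for all large $k$, there is a negatively curved K\"ahler metric on $X$ of the form $\eta+kf^*\omega_Y+\ddb u$;
\item[2)] every fiber of $f$ has a neighborhood with a negatively curved K\"ahler metric of the form $\eta+\ddb\psi$.
\end{itemize}
\end{thm}

The fibers may be singular or non-reduced, and their dimension may jump. If the underlying set of a fiber is a manifold or a nodal curve, then 2) can be tested on its normalization, see Proposition \ref{prop:extend}. Recall that a nodal curve is \emph{of compact type} if its dual graph is a tree. The same argument allows period maps that contract such curves.

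\begin{cor}\label{cor:curves}
Let $p:\X\to\B$ be a smooth family of canonically polarized manifolds over a compact K\"ahler manifold, which is not isotrivial over any compact curve in $\B$. Assume that each connected component of each fiber of the period map, with its reduced structure, is a point or a curve of compact type. Then $\B$ has a negatively curved K\"ahler metric.
\end{cor}

A loop in the dual graph imposes an extra condition on K\"ahler potentials. By using the Arakelov metric, we verify it when the graph is a cycle, and obtain:

\begin{thm}\label{thm:Lef}
Let $f:X\to Y$ be a holomorphic map from a compact complex manifold onto a negatively curved K\"ahler manifold. Assume that each fiber is a reduced nodal curve whose dual graph is a tree or a cycle. Then the conditions below are equivalent:
\begin{itemize}
\item[1)] $X$ has a negatively curved K\"ahler metric;
\item[2)] $X$ is Kobayashi hyperbolic;
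\item[3)] all components of all fibers have geometric genus at least two.
\end{itemize}
\end{thm}

This covers every Lefschetz fibration (at most one node in each fiber) over a curve of genus at least two, including the surfaces in \cite[Theorem 3.1]{BG}.

These results fall short of the full problem of the first paragraph: we do not know whether the base of every effectively parametrized family of canonically polarized manifolds has a negatively curved K\"ahler metric. For the bisectional curvature, which is non-positive in \cite{Lu, WW}, the analogue of Theorem \ref{thm:base} (i) is false, even with an injective Kodaira-Spencer map, see Proposition \ref{prop:example}.

Our starting point is that $H_\omega<0$ is a linear fourth-order inequality for the potential of $\omega$ along holomorphic discs. This is a form of the classical fact that a sum of negatively curved metrics is negatively curved \cite{GR, Wu}. We glue potentials with cut-off functions pulled back from the target, as one does for K\"ahler morphisms \cite{Fu}. The main point is that the fourth-order errors are absorbed by the curvature of the degenerate form, uniformly up to its degeneracy locus.

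The paper has four sections. In Section \ref{sec1}, we set up the linear inequality and discuss $\omega_H$ and $\omega_{\mathcal{WP}}$. In Section \ref{sec2}, we will estimate the cut-off errors and prove Theorems \ref{thm:base} and \ref{thm:finite}. In Section \ref{sec3}, we will allow fibers of positive dimension and prove Theorem \ref{thm:local}, Corollary \ref{cor:curves} and Theorem \ref{thm:Lef}. Section \ref{sec4} contains examples.

\section{Preliminaries}\label{sec1}

In this section, we will express curvature bounds in a way that makes sense for degenerate forms. Manifolds are second countable, and forms and potentials are smooth unless stated otherwise.

\subsection{Curvature along holomorphic discs}
A \emph{disc} in a complex manifold $X$ is a holomorphic germ $\gamma:(\CC,0)\to X$, and its \emph{center} is $\gamma(0)$. For a real $(1,1)$-form $\alpha=i\sum\alpha_{j\bar k}dz^j\wedge d\bar z^k$ and a vector $v$, put $\alpha(v):=\sum\alpha_{j\bar k}v^j\bar v^k$.

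\begin{defn}
For a disc $\gamma$, we set
$$
\alpha(\gamma):=\alpha(\gamma'(0)),\qquad Q_\alpha(\gamma):=\frac{\partial^2}{\partial t\partial\bar t}\Big|_{t=0}\alpha(\gamma'(t)).
$$
\end{defn}

The number $Q_\alpha(\gamma)$ is linear in $\alpha$ and depends only on the $2$-jet of $\gamma$. It is multiplied by $|\lambda|^4$ when $\gamma(t)$ is replaced by $\gamma(\lambda t)$. For a real function $u$ and a holomorphic map $g$ to $\CC^k$, one has
\begin{equation}\label{eq:potential}
Q_{\ddb u}(\gamma)=\partial_t^2\partial_{\bar t}^2(u\circ\gamma)(0),\qquad Q_{\ddb|g|^2}(\gamma)=|(g\circ\gamma)''(0)|^2.
\end{equation}
If $\alpha$ is a Hermitian metric with Chern connection $\nabla$ and curvature $R$, then $H_\alpha(v)=R(v,\bar v,v,\bar v)/\alpha(v)^2$. Since $\gamma'$ is a holomorphic section of $\gamma^*T_X$, we have
\begin{equation}\label{eq:Bochner}
Q_\alpha(\gamma)=|\nabla_t\gamma'(0)|_\alpha^2-R(v,\bar v,v,\bar v),\qquad v=\gamma'(0).
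\end{equation}

\begin{prop}\label{prop:Q}
Let $\alpha$, $\alpha_j$, $\theta$ be real $(1,1)$-forms on $X$.
\begin{enumerate}
\item If $\alpha>0$, then $H_\alpha\leq -c$ if and only if $Q_\alpha(\gamma)\geq c\,\alpha(\gamma)^2$ for all $\gamma$.
\item $\alpha$ is a negatively curved metric if and only if $Q_\alpha>0$ on all non-constant $2$-jets.
\item If $Q_{\alpha_j}(\gamma)\geq K_j^{-1}\alpha_j(\gamma)^2$ with $K_j>0$, and $\lambda_j\geq0$, then
$$\Big(\sum\lambda_j\alpha_j(\gamma)\Big)^2\leq\Big(\sum\lambda_jK_j\Big)\sum\lambda_jQ_{\alpha_j}(\gamma).$$
\item Let $X$ be compact and $Q_\theta\geq0$. If $Q_\alpha>0$ on all non-constant $2$-jets with $Q_\theta=0$, then $\alpha+k\theta$ is a negatively curved metric for all large $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $v$, we can choose $\gamma''(0)$ so that $\nabla_t\gamma'(0)=0$. Now use \eqref{eq:Bochner}.

(2) If $\gamma'(0)=0$, then $Q_\alpha(\gamma)=\alpha(\gamma''(0))$. So positivity on these jets means $\alpha>0$, and the rest follows as in (1).

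(3) This is the Cauchy-Schwarz inequality.

(4) Fix a Hermitian metric. After rescaling $t$, each non-constant $2$-jet lies in the compact set $\Sigma=\{|\gamma'(0)|^4+|\nabla_t\gamma'(0)|^2=1\}$. On the compact set $\Sigma\cap\{Q_\alpha\leq0\}$, the function $Q_\theta$ has a positive lower bound. Hence $Q_\alpha+kQ_\theta>0$ on $\Sigma$ for large $k$, and (2) applies.
\end{proof}

\subsection{Controlled functions}
For a holomorphic map $g$ to $\CC^k$ defined near $\gamma(0)$, denote
$$
\|g\gamma\|:=|(g\circ\gamma)'(0)|+|(g\circ\gamma)''(0)|^{1/2}.
$$

\begin{defn}
Let $\theta\geq0$ be a $(1,1)$-form on $X$. We write $H_\theta\leq-c$ if $Q_\theta(\gamma)\geq c\,\theta(\gamma)^2$ for all discs $\gamma$. We say that $\theta$ \emph{controls} a holomorphic map $g:U\to\CC^k$, with $U\subset X$ open, if for each compact subset of $U$ there is a constant $C$ such that
\begin{equation}\label{eq:control}
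|(g\circ\gamma)'(0)|^2\leq C\,\theta(\gamma),\qquad \|g\gamma\|^4\leq C\,Q_\theta(\gamma)
\end{equation}
for all discs with center in that subset.
\end{defn}

\begin{lemma}\label{lem:pullback}
Let $\Phi:X\to(D,h)$ be a holomorphic map to a Hermitian manifold, with $H_h\leq-c<0$ on all non-zero vectors in the image of $d\Phi$. Then $\theta=\Phi^*h$ satisfies $H_\theta\leq-c$ and controls $g\circ\Phi$ for every local holomorphic map $g$ from $D$ to $\CC^k$. The constant in \eqref{eq:control} depends only on $h$, $c$, $g$ and a compact subset of the domain of $g$ containing $\Phi(\gamma(0))$.
\end{lemma}

\begin{proof}
Put $\sigma=\Phi\circ\gamma$. By \eqref{eq:Bochner},
$$Q_\theta(\gamma)=Q_h(\sigma)\geq|\nabla_t\sigma'(0)|^2+c\,|\sigma'(0)|^4.$$
The assertions follow, because $(g\circ\sigma)'=dg(\sigma')$ and $(g\circ\sigma)''=dg(\nabla_t\sigma')+(\nabla dg)(\sigma',\sigma')$.
\end{proof}

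\subsection{The Hodge form}\label{sec:Hodge}
Consider a polarized real variation of Hodge structure on $\B$, with local period maps $\Phi$ to the period domain $D$. Let $h$ be the invariant Hermitian metric on $D$ given by the Hodge norm on endomorphisms, and put $\omega_H:=\Phi^*h$. We need two classical facts.
\begin{itemize}
\item[(a)] There is $c>0$ such that $H_h\leq-c$ on horizontal vectors \cite[Theorem 9.1]{GS}.
\item[(b)] Up to a positive constant, $\omega_H$ is the curvature form of the Hodge metric on $\bigotimes_q\det F^q$, where $F^\bullet$ is the Hodge filtration \cite{Gr}. In particular it is closed, see also \cite{Lu}.
\end{itemize}
By Lemma \ref{lem:pullback}, $H_{\omega_H}\leq-c$, and $\omega_H$ controls the pull-back of every local holomorphic function on $D$.

A \emph{relative K\"ahler fibration} is a proper holomorphic submersion $p:\X\to\B$ with a closed real $(1,1)$-form $\omega$ that is positive along the fibers. Its primitive cohomology groups form polarized variations of Hodge structure. Its \emph{period map} is the product of their period maps, and $\omega_H$ is the sum of their Hodge forms. The two conclusions above remain valid, with a smaller $c$, by Proposition \ref{prop:Q} (3). Discreteness of the fibers always refers to the local maps $\Phi$.

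\subsection{The generalized Weil-Petersson form}
Assume now that $\omega^{n+1}=0$, so that $p$ is a \emph{Monge-Amp\`ere fibration} in the sense of \cite{WW}. For a local holomorphic vector field $v$ on $\B$, let $V$ be its lift to $\ker\omega$ and put $\kappa_v=\bar\partial V|_{X_t}$. Then
$$
\omega_{\mathcal{WP}}(v):=\int_{X_t}\tr(\kappa_v\overline{\kappa_v})\,\frac{\omega^n}{n!}
$$
defines a closed semi-positive form on $\B$ \cite[Section 2]{WW}. For an injective Kodaira-Spencer map, the bound in the next proposition is contained in \cite[Corollary 0.2]{WW}.

\begin{prop}\label{prop:MA}
The form $\theta=\omega_{\mathcal{WP}}$ satisfies $H_\theta\leq-\frac2n|X_t|^{-1}$. If the family is not holomorphically trivial over any non-constant disc, then every point of $\B$ is an isolated zero of a holomorphic map controlled by $\theta$.
\end{prop}

\begin{proof}
We work in a small ball around a point $0\in\B$. The kernel of $\omega$ is an integrable complex distribution transverse to the fibers \cite[Proposition 1.5]{WW}. Its leaves are therefore holomorphic sections $t\mapsto F(t,x)$, with $x\in X_0$ and $F(0,x)=x$. Since $d\omega=0$, each $F(t,\cdot):X_0\to X_t$ is symplectic. In local coordinates write $z=F(t,x)$ and, for fixed $t$,
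$$dz=A(dx+\mu\,d\bar x).$$
The tensor $\mu(t,x)$ is holomorphic in $t$ and vanishes at $t=0$. It is symmetric in a unitary frame at $x$, because $F(t,\cdot)$ is symplectic. After shrinking the ball, the maps $\Phi_x:=\mu(\cdot,x)$ take values in one compact subset of
$$D=\{\mu=\mu^T,\ \mu\bar\mu<1\}.$$
This homogeneous domain has the invariant metric
$$h(Z)=\tr\big(Z(1-\bar\mu\mu)^{-1}\bar Z(1-\mu\bar\mu)^{-1}\big).$$
At $\mu=0$, the first derivatives of $h$ vanish and $-R(Z,\bar Z,Z,\bar Z)=2\tr((Z\bar Z)^2)\geq\frac2n h(Z)^2$. Thus $H_h\leq-\frac2n$.

Let a dot denote the derivative along $v$. On a fiber, modulo the forms $dz$, we have $d\dot F\equiv A\dot\mu\,d\bar x$ and $d\bar z\equiv\bar A(1-\bar\mu\mu)d\bar x$. Hence $\kappa_v=A\dot\mu(1-\bar\mu\mu)^{-1}\bar A^{-1}$, and so $\tr(\kappa_v\overline{\kappa_v})=h(\dot\mu)$. With $dV=\omega^n/n!$ on $X_0$, this gives
$$
\theta=\int_{X_0}\Phi_x^*h\;dV(x),\qquad Q_\theta=\int_{X_0}Q_{\Phi_x^*h}\;dV(x).
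$$
The bound on $H_\theta$ now follows from Lemma \ref{lem:pullback} and the Cauchy-Schwarz inequality.

For a smooth tensor $s$ on $X_0$, consider the holomorphic function
$$g_s(t)=\int_{X_0}\langle\mu(t,x),s(x)\rangle\,dV(x).$$
By Lemma \ref{lem:pullback}, $\Phi_x^*h$ controls $\Phi_x$ with a constant independent of $x$. Integrating in $x$ and using H\"older's inequality, we see that $\theta$ controls $g_s$. The common zero set of all $g_s$ is $\{t:\mu(t,\cdot)=0\}$, and near $0$ it is cut out by finitely many of them. If $0$ were not isolated in it, then it would contain a non-constant disc $\gamma$, and $F(\gamma(t),x)$ would be a holomorphic trivialization over $\gamma$.
\end{proof}

\section{Curvature of the corrected metric}\label{sec2}

In this section, we will turn a degenerate form into a metric while almost keeping its curvature bound. Let $\theta\geq0$ be a closed $(1,1)$-form on $X$ with $H_\theta\leq-c<0$.

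Suppose that $x_0$ is an isolated zero of a holomorphic map $g$ controlled by $\theta$. Choose an arbitrarily small coordinate ball $(U,z)$ around $x_0$ such that $z$ and $g$ are defined near $\overline U$ and $r:=\min_{\partial U}|g|>0$. Take a smooth function $\xi_0:\CC^k\to[0,1]$ with $\xi_0(0)=1$ and support in $\{|w|<r\}$. On $U$, put
$$
\xi:=\xi_0\circ g,\qquad \psi_0:=\sum_j\big(|z_j|^2+|z_j|^4\big),\qquad u:=\xi^4\psi_0.
$$
Then $\xi$ and $u$ have compact support in $U$, and we extend them by zero. Below, $\gamma$ is a disc with center in $U$, $v=(z\circ\gamma)'(0)$, the function $\xi$ is evaluated at $\gamma(0)$, and $C$ denotes constants independent of $\gamma$.

Writing $z_j$ for $z_j\circ\gamma$, we get from \eqref{eq:potential}
$$Q_{\ddb\psi_0}(\gamma)=\sum_j\big(|z_j''|^2+4|z_j'^{\,2}+z_jz_j''|^2\big)(0).$$
This vanishes only on constant $2$-jets. By homogeneity and the compactness of $\overline U$, there is $a>0$ such that
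\begin{equation}\label{eq:psi}
Q_{\ddb\psi_0}(\gamma)\geq2a\|z\gamma\|^4.
\end{equation}
For $0\leq j,l\leq2$, the chain rule gives, at $t=0$,
\begin{equation}\label{eq:chain}
|\partial_t^j\partial_{\bar t}^l(\psi_0\circ\gamma)|\leq C\|z\gamma\|^{j+l},\qquad
|\partial_t^j\partial_{\bar t}^l(\xi^4\circ\gamma)|\leq C\,\xi^{4-j-l}\|g\gamma\|^{j+l}.
\end{equation}
Indeed, $z\circ\gamma$ and $g\circ\gamma$ are holomorphic, so only their first two derivatives and the conjugates of these occur, with total order $j+l$. Moreover, at most $j+l$ of the four factors $\xi$ are differentiated.

We expand $\partial_t^2\partial_{\bar t}^2(u\circ\gamma)$ by the Leibniz rule. From \eqref{eq:psi}, \eqref{eq:chain}, Young's inequality and \eqref{eq:control}, we get
\begin{equation}\label{eq:fourth}
\begin{aligned}
Q_{\ddb u}(\gamma)&\geq2a\,\xi^4\|z\gamma\|^4-C\sum_{m=1}^4\big(\xi\|z\gamma\|\big)^{4-m}\|g\gamma\|^m\\
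&\geq a\,\xi^4\|z\gamma\|^4-C\|g\gamma\|^4\\
&\geq a\,\xi^4|v|^4-C\,Q_\theta(\gamma).
\end{aligned}
\end{equation}
Similarly, with $w=(g\circ\gamma)'(0)$,
$$
\big|(\ddb u)(\gamma)-\xi^4(\ddb\psi_0)(\gamma)\big|\leq C\big(\xi^3|v||w|+\xi^2|w|^2\big).
$$
Since $|v|^2\leq(\ddb\psi_0)(\gamma)\leq C|v|^2$ and $|w|^2\leq C\theta(\gamma)$, it follows that
\begin{equation}\label{eq:second}
\tfrac12\xi^4|v|^2-C\theta(\gamma)\leq(\ddb u)(\gamma)\leq C\big(\xi^2|v|^2+\theta(\gamma)\big).
\end{equation}
Put $\beta:=\ddb u+M\theta$ with $M$ large. By \eqref{eq:fourth} and \eqref{eq:second},
\begin{gather*}
\beta(\gamma)\geq\tfrac12\xi^4|v|^2,\qquad\beta(\gamma)^2\leq C\big(\xi^4|v|^4+\theta(\gamma)^2\big),\\
Q_\beta(\gamma)\geq a\,\xi^4|v|^4+c\,\theta(\gamma)^2.
\end{gather*}
Outside the support of $u$ we have $\beta=M\theta$. Thus we have proved

\begin{prop}\label{prop:bump}
Let $x_0$ be an isolated zero of a holomorphic map controlled by $\theta$. There are a function $u$, supported in an arbitrarily small neighborhood of $x_0$, and constants $M,K>0$, such that $\beta=\ddb u+M\theta$ is semi-positive on $X$, is positive at $x_0$, and satisfies $H_\beta\leq-K^{-1}$ on $X$.
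\end{prop}

Assume that the proposition applies at every point of $X$. Exhausting $X$ by compact sets, we find a countable family $(u_j,M_j,K_j,\beta_j)$ such that the supports of the $u_j$ are locally finite and at each point some $\beta_j$ is positive. Given $0<\delta<1$, choose $\varepsilon_j>0$ with $\sum\varepsilon_j(M_j+K_j)\leq\delta$. Put $s=\sum\varepsilon_jM_j$ and
$$
\omega:=\theta+\ddb\sum\varepsilon_ju_j=(1-s)\theta+\sum\varepsilon_j\beta_j.
$$
The first expression shows that $\omega$ is smooth and closed, and that $Q_\omega=(1-s)Q_\theta+\sum\varepsilon_jQ_{\beta_j}$. The second one shows that $\omega>0$ and $\omega\geq(1-\delta)\theta$. By Proposition \ref{prop:Q} (3),
$$
\omega(\gamma)^2\leq\Big(\frac{1-s}{c}+\sum\varepsilon_jK_j\Big)Q_\omega(\gamma)\leq\Big(\frac1c+\delta\Big)Q_\omega(\gamma).
$$
Taking $\delta$ small and using Proposition \ref{prop:Q} (1), we obtain

\begin{thm}\label{thm:general}
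Let $\theta$ be a closed semi-positive $(1,1)$-form on a complex manifold $X$ with $H_\theta\leq-c<0$. Assume that every point is an isolated zero of a holomorphic map controlled by $\theta$. Then for each $\varepsilon>0$ there is a K\"ahler metric $\omega=\theta+\ddb u$ such that
$$H_\omega\leq-c+\varepsilon,\qquad\omega\geq(1-\varepsilon)\theta.$$
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:base} and \ref{thm:finite}]
For Theorem \ref{thm:finite}, take $\theta=f^*\omega_Y$. If $w$ is a coordinate system centered at $f(x_0)$, then $w\circ f$ has an isolated zero at $x_0$, and it is controlled by Lemma \ref{lem:pullback}. So Theorem \ref{thm:general} applies. We may assume $\omega_X\geq\frac12f^*\omega_Y$. If $f$ is proper and $\omega_Y$ is complete, then $\omega_X$-bounded sets are relatively compact, so $\omega_X$ is complete.

For Theorem \ref{thm:base} (i), use $w\circ\Phi$ in the same way, with $\theta=\omega_H$ and the facts in Section \ref{sec:Hodge}. For (ii), the hypotheses of Theorem \ref{thm:general} are given by Proposition \ref{prop:MA}.
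\end{proof}

\begin{rem}
Only local period maps were used, so the monodromy need not be discrete. The estimates do not use $d\theta=0$ either. Hence Theorem \ref{thm:finite} also holds with Hermitian metrics on both $X$ and $Y$.
\end{rem}

\section{Existence of negatively curved K\"ahler metrics}\label{sec3}

In this section, we will consider maps with fibers of positive dimension. Throughout, $X$ is a compact complex manifold and $\eta$ is a closed real $(1,1)$-form on $X$.

\subsection{Reduction to the fibers}
To include period maps, we allow a singular target.

\begin{thm}\label{thm:glue}
Let $f:X\to Y$ be a holomorphic map to a reduced complex space. Let $\theta\geq0$ be a closed $(1,1)$-form which controls $g\circ f$ for every local holomorphic function $g$ on $Y$. Assume that each fiber of $f$ has a neighborhood with a negatively curved K\"ahler metric $\eta+\ddb\psi$. Then there is a function $u$ such that $\eta+\ddb u+k\theta$ is a negatively curved K\"ahler metric for all large $k$.
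\end{thm}

\begin{proof}
Since $f$ is proper, we can cover $f(X)$ by finitely many open sets $V_a$ such that $f^{-1}(V_a)$ carries a negatively curved K\"ahler metric $\omega_a=\eta+\ddb\psi_a$. Choose a partition of unity on $f(X)$ subordinate to this cover, whose members are restrictions of smooth functions in local embeddings of $Y$. Denote their pull-backs to $X$ by $\chi_a$, and put
$$u=\sum\chi_a\psi_a,\qquad\alpha=\eta+\ddb u.$$

By \eqref{eq:control} we have $Q_\theta\geq0$. Let $\gamma$ be a disc with non-constant $2$-jet and $Q_\theta(\gamma)=0$, and let $g$ be a local embedding of $Y$ near $f(\gamma(0))$. Again by \eqref{eq:control}, $g\circ f\circ\gamma$ is constant modulo $t^3$. So the Taylor series of $\chi_a\circ\gamma$ is constant modulo the ideal $(t^3,\bar t^3)$. The functional $\partial_t^2\partial_{\bar t}^2|_{t=0}$ annihilates this ideal, and therefore
$$
Q_\alpha(\gamma)=Q_\eta(\gamma)+\sum\chi_a(\gamma(0))\,Q_{\ddb\psi_a}(\gamma)=\sum\chi_a(\gamma(0))\,Q_{\omega_a}(\gamma)>0.
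$$
We conclude by Proposition \ref{prop:Q} (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Near a fiber, $f^*\omega_Y$ has a potential, so 1) implies 2). Conversely, $H_{\omega_Y}$ has a negative upper bound over the compact set $f(X)$. By Lemma \ref{lem:pullback}, Theorem \ref{thm:glue} applies to $\theta=f^*\omega_Y$.
\end{proof}

\subsection{Neighborhoods of smooth and nodal fibers}
A submanifold can be more negatively curved than the ambient space. We compensate for this by stretching the metric in the normal directions.

\begin{prop}\label{prop:extend}
Let $F\subset X$ be a compact submanifold or a reduced compact nodal curve, with normalization $\nu:N\to F$. Let $\psi$ be a continuous function on $F$ such that $\nu^*\psi$ is smooth and $\nu^*\eta+\ddb\nu^*\psi$ is a negatively curved K\"ahler metric on $N$. Then $F$ has a neighborhood with a negatively curved K\"ahler metric $\eta+\ddb\tilde\psi$.
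\end{prop}

\begin{proof}
At each node choose coordinates $(z_1,z_2,w)$ in which the branches are the $z_1$-axis and the $z_2$-axis. Write $\eta=\ddb\phi$ there, and let $\phi_j(z_j)$ be the restriction of $\phi+\psi$ to the $j$-th branch. By continuity, $\phi_1(0)=\phi_2(0)$. Hence
$$
\phi_1(z_1)+\phi_2(z_2)-\phi_1(0)+\sum_l\big(|w_l|^2+|w_l|^4\big)-\phi
$$
is a smooth local extension of $\psi$. By a partition of unity, we extend $\psi$ to a smooth function $\psi_1$ near $F$ which has this form near the nodes. Put $\alpha=\eta+\ddb\psi_1$. Near a node, $\alpha$ is a product of negatively curved metrics on discs, so it is negatively curved.

Next let $\rho=\sum\zeta_a|g_a|^2$. Here $\{\zeta_a\}$ is a partition of unity near $F$, and the components of $g_a$ generate the ideal of $F$ near the support of $\zeta_a$. We arrange that only one term occurs near each node. At points of $F$, the form $b:=\ddb\rho$ equals $\sum\zeta_a|dg_a|^2$. So it is semi-positive there, and its kernel at a smooth point is $T_F$. Set
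$$\omega_A:=\alpha+A\,\ddb\rho,\qquad A>0.$$
By \eqref{eq:potential} and Proposition \ref{prop:Q} (2), there is an open neighborhood $W$ of the nodes on which every $\omega_A$ is a negatively curved metric.

Consider the compact subset $F\setminus W$ of the smooth part of $F$. Since $\alpha$ is positive on $T_F$, the form $\omega_A$ is positive on $F\setminus W$ for large $A$. The orthogonal complement $E$ of $T_F$ in $T_X|_F$ does not depend on $A$, and neither does the induced metric on $F$. The Gauss equation reads
\begin{equation}\label{eq:Gauss}
R_A(v,\bar v,v,\bar v)=R_F(v,\bar v,v,\bar v)+|\mathrm{II}_A(v,v)|_A^2,\qquad v\in T_F.
\end{equation}
Let $V$ be a local holomorphic section of $T_F$ extending $v$, and let $e$ be a smooth section of $E$. Differentiating $\langle V,e\rangle_A=0$ along $v$, we get
$$
\langle\mathrm{II}_A(v,v),e\rangle_A=-\langle v,\bar\partial_{\bar v}e\rangle_A=-\langle v,\bar\partial_{\bar v}e\rangle_\alpha .
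$$
The right side is independent of $A$, whereas $|e|_A^2$ grows linearly in $A$. Thus $|\mathrm{II}_A(v,v)|_A^2=O(1/A)$, uniformly for unit vectors $v\in T_F$ over $F\setminus W$. By \eqref{eq:Gauss}, we can fix $A$ such that $R_A(v,\bar v,v,\bar v)<0$ for all non-zero $v\in T_X|_F$ with $b(v)=0$.

Finally, consider $\omega_A+L\,\ddb\rho^2$. The function $\rho^2$ vanishes to order four on $F$, so the metric and its first derivatives are unchanged there. For a disc with center on $F$ and $\gamma'(0)=v$, we have $\rho^2(\gamma(t))=b(v)^2|t|^4+O(|t|^5)$. By \eqref{eq:potential} and \eqref{eq:Bochner}, the new curvature at points of $F$ is
$$R_A(v,\bar v,v,\bar v)-4L\,b(v)^2.$$
By compactness, this is negative on all unit vectors over $F$ when $L$ is large. The same then holds near $F$, and we take $\tilde\psi=\psi_1+A\rho+L\rho^2$.
\end{proof}

\begin{cor}\label{cor:tree}
Let $F\subset X$ be a curve of compact type. If each component of $F$ has genus at least two and positive $\eta$-area, then $F$ has a neighborhood with a negatively curved K\"ahler metric $\eta+\ddb\tilde\psi$.
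\end{cor}

\begin{proof}
On each component there is a function $\psi$, unique up to a constant, such that $\eta+\ddb\psi$ is a positive multiple of the hyperbolic metric. As the dual graph is a tree, the constants can be chosen one after another so that the values agree at the nodes. Now apply Proposition \ref{prop:extend}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
The canonical polarization is integral, so the monodromy group $\Gamma$ acts properly discontinuously on the product $D$ of the period domains. The period map is then a holomorphic map $f:\B\to\Gamma\backslash D$ to a normal complex space. Local holomorphic functions on $\Gamma\backslash D$ lift to $D$, so their pull-backs are controlled by $\omega_H$, by Section \ref{sec:Hodge}.

A smooth family of canonically polarized manifolds over a compact curve of genus zero or one is isotrivial \cite[Theorem 0.1]{VZ}. Hence each irreducible curve in a fiber of $f$ has genus at least two. Let $\eta$ be a K\"ahler form on $\B$. We apply Corollary \ref{cor:tree} to the one-dimensional connected components of a fiber, and Proposition \ref{prop:extend} to its isolated points. Theorem \ref{thm:glue} with $\theta=\omega_H$ completes the proof.
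\end{proof}

\subsection{Cycles and the Arakelov metric}
If the dual graph has a loop, then additive constants no longer suffice to match the potentials. We will use the canonical class, for which the matching follows from the symmetry of the Green function.

Let $N$ be a compact Riemann surface of genus $g\geq2$. Let $\alpha_1,\dots,\alpha_g$ be an orthonormal basis of $H^0(N,K_N)$ for the product $\frac i2\int\alpha\wedge\bar\alpha'$, and put
$$\mu_N=\frac{i}{2g}\sum\alpha_j\wedge\bar\alpha_j.$$
We recall the following from \cite{Ar, Fa}. There is a symmetric function $G$ on $N\times N$, positive off the diagonal, such that $\|1\|(x)=G(q,x)$ defines a smooth metric on $\mathcal O(q)$ with first Chern form $\mu_N$. Moreover, $K_N$ has a smooth metric with first Chern form $(2g-2)\mu_N$ for which all residue maps $K_N(q)|_q\to\CC$ are isometries.

\begin{lemma}\label{lem:Arakelov}
For distinct points $q_1,q_2\in N$, the line bundle $K_N(q_1+q_2)$ has a smooth metric for which both residue maps are isometries, and whose curvature form is a negatively curved K\"ahler metric on $N$.
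\end{lemma}

\begin{proof}
The tensor product of the above metrics has first Chern form $2g\mu_N$. An element with residue one has norm $G(q_2,q_1)$ at $q_1$, and norm $G(q_1,q_2)$ at $q_2$. These numbers agree, so after a constant rescaling both residue maps are isometries.

The canonical system has no base points, so $\mu_N$ is a metric. By \eqref{eq:potential}, applied to local primitives of the $\alpha_j$, we have $Q_{\mu_N}\geq0$. If $\alpha_j=a_j\,dz$, then the curvature of $\mu_N$ vanishes exactly where $\partial\bar\partial\log\sum|a_j|^2=0$, that is, on the finite set $S$ of critical points of the canonical map. Choose a function $u$ which equals $|z|^4$ in a centered coordinate near each point of $S$, and which vanishes at $q_1$ and $q_2$. By \eqref{eq:Bochner}, a non-constant $2$-jet with $Q_{\mu_N}=0$ has its center in $S$ and has $v=\gamma'(0)\neq0$. For such a jet, $Q_{\ddb u}=4|v|^4>0$. By Proposition \ref{prop:Q} (4), it suffices to multiply the metric on the line bundle by $e^{-\varepsilon u}$ with $\varepsilon>0$ small.
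\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lef}]
The Ahlfors-Schwarz lemma gives 1) $\Rightarrow$ 2). A hyperbolic manifold contains no curve of geometric genus zero or one, so 2) $\Rightarrow$ 3).

Assume 3). Let $h_0$ be a metric on $K_X$ with curvature form $\eta$, and let $F$ be a fiber with normalization $\nu:N\to F$. By adjunction, $K_X|_F$ is the dualizing sheaf of $F$. Thus $\nu^*K_X=K_N(\sum q)$, where $q$ runs over the preimages of the nodes, and the two fibers over a node are identified by requiring opposite residues. In particular, each component of $F$ has positive $\eta$-area. If the dual graph is a tree, then Corollary \ref{cor:tree} applies.

If the dual graph is a cycle, possibly of length one, then each component of $N$ contains exactly two of the points $q$. Write the metric given by Lemma \ref{lem:Arakelov} as $(\nu^*h_0)e^{-\psi}$. All residue maps are isometries, so $\psi$ takes the same value at the two preimages of each node. Hence it descends to a continuous function on $F$, and Proposition \ref{prop:extend} applies.

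We have verified condition 2) of Theorem \ref{thm:local} for every fiber, so $X$ has a negatively curved K\"ahler metric.
\end{proof}

\begin{rem}
Some restriction on the singular fibers is necessary in Theorem \ref{thm:Lef}, by Demailly's example \cite[\S 8]{Dem}.
\end{rem}

\section{Examples}\label{sec4}

In this section, we will illustrate the range of Theorem \ref{thm:finite} and the failure of its analogue for the bisectional curvature.

\subsection{Coverings of projective manifolds}

\begin{prop}
Every projective manifold has a finite ramified covering which is smooth and carries a negatively curved K\"ahler metric.
\end{prop}

\begin{proof}
Let $Z$ be projective of dimension $m$, and let $C$ be a curve of genus two. Choose finite maps $Z\to\mathbb P^m$ and $C^m\to(\mathbb P^1)^m\to\mathbb P^m$. After composing the first one with a general automorphism of $\mathbb P^m$, the fiber product is smooth of pure dimension $m$, by Kleiman's transversality theorem \cite{Kl}. Each of its components is finite over both $Z$ and $C^m$. The product of the hyperbolic metrics on $C^m$ is negatively curved, so Theorem \ref{thm:finite} applies.
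\end{proof}

\subsection{The bisectional curvature}
Ramified coverings need not preserve the nefness of the cotangent bundle, see Y. Wang \cite{YW}. We adapt this observation to families.

Let $\mathcal Y_j\to C_j$, $j=1,2$, be non-isotrivial smooth families of curves over compact curves \cite{Ko}. By Torelli's theorem, their period maps are non-constant. Let $\pi=(\pi_1,\pi_2):\B\to C_1\times C_2$ be a double covering branched along a smooth member of $|2L|$, with $L$ ample. By blowing up the diagonal of $\B\times\B$ and taking fiber products, we get a smooth projective family $p:\X\to\B$ with fibers of general type
$$
X_b=\mathcal Y_{1,\pi_1(b)}\times\mathcal Y_{2,\pi_2(b)}\times\mathrm{Bl}_b\B .
$$

\begin{prop}\label{prop:example}
This family has an injective Kodaira-Spencer map, and its period map has discrete fibers. The base $\B$ has a negatively curved K\"ahler metric, but no Hermitian metric of non-positive holomorphic bisectional curvature.
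\end{prop}

\begin{proof}
Up to sign, the Kodaira-Spencer map of the third factor is the connecting map
$$T_b\B\to H^1(\B,T_\B\otimes\mathfrak m_b)=H^1(\mathrm{Bl}_b\B,T_{\mathrm{Bl}_b\B}).$$
It is injective, because the surface $\B$ is of general type and so $H^0(\B,T_\B)=0$. By the K\"unneth formula, the Kodaira-Spencer map of $p$ is injective. The periods of the first two factors already give a map with discrete fibers, so Theorem \ref{thm:base} (i) provides the metric.

Along the ramification curve $R\subset\B$, the kernel of $d\pi$ is a line subbundle of $T_\B|_R$ transverse to $R$. It is therefore isomorphic to the normal bundle $\pi^*L|_R$, which has positive degree. If $\B$ had non-positive bisectional curvature, then every line subbundle of $T_\B|_R$ would have non-positive degree. This contradiction proves the last assertion.
\end{proof}

\end{document}
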